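# Complete weak fans for classifying spaces of polarized Hodge structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Nakayama and Usui conjectured that complete weak fans exist, and asked whether every cone can be required to carry a nilpotent orbit. We determine when this is possible for all Hodge numbers of odd weight without gaps. It is possible exactly for Siegel spaces and for the Hodge vectors $(a,1,\dots,1,a)$ of length $4$, $6$ or $8$. We obtain a similar result in weight two and disprove their Conjecture a. Without the requirement on nilpotent orbits, we prove the conjecture for every pure period domain.

**Contents**

§1. Nilpotent cones and weak fans

§2. Existence and non-existence of complete weak fans

§3. Cones of maximal dimension

§4. Proofs of the main results

§5. Examples and complements

## Introduction

Let $D$ be a period domain and $\Gamma$ an arithmetic group acting on it. In [KU09] and [KNU13], the quotient $\Gamma\backslash D$ is enlarged to a space $\Gamma\backslash D_\Sigma$ of nilpotent orbits, whose directions are prescribed by a set $\Sigma$ of cones. A single such space can receive all degenerations only if $\Sigma$ is *complete*.

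For fans, completeness cannot be achieved in general. This was shown by Watanabe [W08], by Deng [D21] for the Hodge vectors $(a,b,a)$ with $b\ge a\ge2$ and $(1,b,b,1)$ with $b\ge2$, and, for a weaker notion of completeness, in [KNU13] 7.3.3. Section 7.3 of [KNU13] therefore uses the weaker notion and replaces fans by *weak fans*, whose cones may cross provided that they have no common limit Hodge filtration. The earlier counterexamples do not apply to this formulation. Three problems are posed there.

(A) Is there a complete weak fan compatible with $G_{\mathbf Z}$? (The conjecture in 7.3.2.)

(B) Can each of its cones be required to carry a nilpotent orbit? (The question in 7.3.4.)

(C) Is there a weak fan compatible with $G_{\mathbf Z}$ whose support is the union of all rational cones carrying nilpotent orbits? (Conjecture a in 7.3.4.)

Problem (B) is the one with geometric content, because a cone without a nilpotent orbit adds no point to $D_\Sigma$. Our main result, Theorem 2.1.1, solves it for all Hodge numbers of odd weight without gaps. The answer is negative for Calabi–Yau threefolds with $h^{2,1}\ge2$. By Theorem 2.1.2 it is also negative in weight two when $h^{2,0}\ge2$ and $h^{1,1}\ge3$. On the other hand, in two non-classical families a weak fan with the required property exists although no fan does. We also show that (C) fails (2.2.1). The answer to (A) is affirmative in the pure case (2.2.2), but only because the definition admits cones without nilpotent orbits.

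There are two obstructions to (B). The first is geometric: cones of maximal dimension with the *same* limit filtration may cross along a dense set of rays. The idea that too many intersections defeat every subdivision appears, for fans, in [KNU13] 7.2.1 and [D21] §4. The second obstruction is arithmetic. An anisotropic cone needs edges of large discriminant, and $\Gamma$ moves these edges into the interior of a fixed cone.

These results mostly mark the limits of the method of [KNU13], and they give no new general compactification. They do not obstruct the completion of a single period map, for which see [DR23], [DT25] and [LS26]. The cases we leave open are listed in 5.2.3.

We recall definitions in §1 and state the results in §2. The proofs are prepared in §3 and given in §4. In §5 we treat a family of intermediate Jacobians and add some remarks.

## §1. Nilpotent cones and weak fans

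### §1.1. Definitions

**1.1.1.** Except in §5.1, we work in the pure case. Fix a weight $w$, a lattice $H_0$, a non-degenerate $(-1)^w$-symmetric rational form $\langle\ ,\ \rangle$ and Hodge numbers $h^{p,q}$. The symbols $D$, $\check D$, $G_{\mathbf Z}$, $\mathfrak g_{\mathbf R}$ are as in [KNU13] §2.1. We assume $D\neq\emptyset$. Our sign convention is $i^{p-q}\langle x,\bar x\rangle>0$ on $H^{p,q}\smallsetminus\{0\}$.

The *Hodge vector* $(h_1,\dots,h_n)$ lists the $h^{p,w-p}$ in decreasing order of $p$, from the first non-zero one to the last. It has *no gaps* if all $h_j>0$. We call $j$ a *position*. The position $j$ and the number $h_j$ are *inner* if $1<j<n$.

**1.1.2.** A *nilpotent cone* $\sigma\subset\mathfrak g_{\mathbf R}$ is a cone generated by finitely many commuting nilpotent elements $N_j$. Write $\sigma_{\mathbf R}$ for its span and $\sigma^\circ$ for its interior in $\sigma_{\mathbf R}$. For $F\in\check D$, the pair $(\sigma,F)$ *generates a nilpotent orbit* if $N_jF^p\subset F^{p-1}$ for all $j,p$, and $\exp(\sum iy_jN_j)F\in D$ whenever all $y_j$ are large.

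We call $\sigma$ *effective* if it is rational and such an $F$ exists. Faces of effective cones are effective.

**1.1.3.** A *weak fan* is a non-empty set $\Sigma$ of sharp rational nilpotent cones, closed under taking faces, with the following property.

(1) If $\sigma,\sigma'\in\Sigma$ satisfy $\sigma^\circ\cap\sigma'^\circ\ne\emptyset$ and generate nilpotent orbits with one and the same $F$, then $\sigma=\sigma'$.

It is *compatible* with $\Gamma\subset G_{\mathbf Z}$ if it is stable under $\operatorname{Ad}(\Gamma)$. It is *complete* if every effective cone has a finite rational subdivision each of whose members lies in a cone of $\Sigma$ ([KNU13] 7.3.1).

The effective cones of $\Sigma$ form a weak fan with the same space $D_\Sigma$. We say that $\Sigma$ is *effectively complete* if this smaller weak fan is complete. Problem (B) asks for such a $\Sigma$.

Effective completeness is necessary for $\Sigma$ to serve all degenerations. Indeed, by [KNU13] 2.6.2 (2), a nilpotent orbit $(\tau,F)$ is classified by $\Gamma\backslash D_\Sigma$ after a subdivision only if each piece lies in some $\sigma\in\Sigma$ for which $(\sigma,F)$ generates a nilpotent orbit.

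### §1.2. Polarized mixed Hodge structures

**1.2.1.** Let $W(N)$ be the monodromy filtration of a nilpotent $N\in\mathfrak g_{\mathbf R}$, centered at $0$. We say that $N$ *polarizes* $F$ if $NF^p\subset F^{p-1}$, if $F$ induces a Hodge structure of weight $w+k$ on each $\operatorname{gr}_k=\operatorname{gr}^{W(N)}_k$, and if $\langle\,\cdot\,,N^k\cdot\,\rangle$ polarizes the primitive part of $\operatorname{gr}_k$ for $k\ge0$. We use the following theorem ([S73], [CK82], [CKS86] 4.66).

*The pair $(\sigma,F)$ generates a nilpotent orbit if and only if $W(N)$ is the same for all $N\in\sigma^\circ$ and every $N\in\sigma^\circ$ polarizes $F$.*

In particular, all interior points of an effective cone have the same Jordan type. We call it the *type* of the cone, and we omit blocks of size one from the notation.

**1.2.2.** Let $N$ polarize $F$, and let $W=W(N)$. Put
$$P(W,F)=\{X\in\mathfrak g_{\mathbf R}\mid XW_k\subset W_{k-2},\ XF^p\subset F^{p-1}\text{ for all }k,p\}.$$
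Its elements have bidegree $(-1,-1)$ for the Deligne bigrading $H_{0,\mathbf C}=\bigoplus I^{p,q}$. Hence $X\mapsto\operatorname{gr}X$ is injective on $P(W,F)$ and preserves Jordan types.

The set of $X\in P(W,F)$ with $W(X)=W$ is open. On it the primitive parts vary continuously and their forms stay non-degenerate. So the elements which polarize $F$ form a union of connected components of this set.

**Lemma 1.2.3.** *Let $\sigma$ be an effective cone.*

(i) *If $\sigma F^p\subset F^{p-1}$ for all $p$ and one element of $\sigma^\circ$ polarizes $F$, then $(\sigma,F)$ generates a nilpotent orbit.*

(ii) *If $\dim\sigma\ge2$ and $\sigma$ belongs to a weak fan $\Sigma$, then no ray of $\Sigma$ meets $\sigma^\circ$.*

*Proof.* Since $\sigma$ is effective, $W(N)$ is constant on $\sigma^\circ$. So (i) follows from 1.2.1 and 1.2.2. A ray meeting $\sigma^\circ$ generates a nilpotent orbit with every $F$ for which $\sigma$ does. So (ii) follows from 1.1.3 (1). ∎

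## §2. Existence and non-existence of complete weak fans

### §2.1. Effectively complete weak fans

In this subsection the Hodge vector has no gaps.

**Theorem 2.1.1.** *Let $w$ be odd, let $(h_1,\dots,h_{2m})$ be the Hodge vector, and let $\Gamma$ have finite index in $G_{\mathbf Z}$. The following are equivalent.*

(1) *There is an effectively complete weak fan compatible with $\Gamma$.*

(2) *Either $m=1$, or $2\le m\le4$ and all inner Hodge numbers equal $1$.*

*If some inner Hodge number is at least $2$, there is no effectively complete weak fan, whether compatible with $\Gamma$ or not.*

**Theorem 2.1.2.** *Let $w=2k$. Assume that $h^{k+1,k-1}\ge2$, that $h^{k,k}\ge2$, and that no inner Hodge number exceeds $h^{k,k}$. Assume that $H_{0,\mathbf Q}$ contains a totally isotropic plane. Then there is no effectively complete weak fan.*

The last assumption follows from the others when $\operatorname{rank}H_0\ge7$. To see this, apply twice Meyer's theorem that an indefinite rational form of rank at least $5$ is isotropic.

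**Corollary 2.1.3.** *An effectively complete weak fan compatible with $G_{\mathbf Z}$ exists*

(i) *for the Hodge vector $(a,b,b,a)$, if and only if $b=1$;*

(ii) *for the Hodge vector $(a,b,a)\ne(2,2,2)$, if and only if $a=1$ or $b=1$.*

### §2.2. Problems (C) and (A)

Let $U$ denote the even unimodular lattice of signature $(1,1)$.

**Theorem 2.2.1.** *Let $w=2$ and $H_0=U^{\oplus4}\oplus E_8(-1)$, with Hodge vector $(6,4,6)$. There is no weak fan compatible with $G_{\mathbf Z}$ such that the union of its cones equals the union of all effective cones.*

This does not follow from 2.1.2, since here an effective cone may be cut into infinitely many pieces.

**Theorem 2.2.2.** *Let $D$ be any pure period domain. Let $\Sigma_0$ be the set of sharp rational nilpotent cones which have no effective face of dimension at least $2$. Then $\Sigma_0$ is a complete weak fan compatible with $G_{\mathbf Z}$.*

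Thus the conjecture in [KNU13] 7.3.2 holds in the pure case, and so does its consequence, Conjecture b in 7.3.4.

## §3. Cones of maximal dimension

### §3.1. Crossing cones

**Lemma 3.1.1.** *Let $\Sigma$ be effectively complete. Let $\tau$ be a rational cone such that $(\tau,F)$ generates a nilpotent orbit. Assume that no effective cone of the same type has larger dimension. Then $\tau$ is covered by finitely many $\sigma\in\Sigma$ such that $\sigma_{\mathbf R}=\tau_{\mathbf R}$, $\sigma^\circ\cap\tau^\circ\neq\emptyset$, and $(\sigma,F)$ generates a nilpotent orbit.*

*Proof.* Subdivide $\tau$ as in 1.1.3. The pieces $\tau_j$ of dimension $\dim\tau$ cover $\tau$. Each lies in an effective cone of $\Sigma$. Let $\sigma$ be the smallest face of that cone containing $\tau_j$. Then $\tau_j^\circ\subset\sigma^\circ\cap\tau^\circ$, so $\sigma$ has the type of $\tau$. Maximality gives $\sigma_{\mathbf R}=\tau_{\mathbf R}$. Now apply 1.2.3 (i). ∎

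**Proposition 3.1.2.** *Let $N_0\in\mathfrak g_{\mathbf Q}$ polarize $F$. Let $P\subset P(W(N_0),F)$ be a subspace defined over $\mathbf Q$ and containing $N_0$. Suppose that an integer $d$ satisfies the following.*

(1) *Every effective cone of the same type as $N_0$ has dimension at most $d$.*

(2) *Every rational $N\in P$ near $N_0$ lies in two distinct commutative subspaces of $P$ which are defined over $\mathbf Q$ and have dimension $d$.*

*Then there is no effectively complete weak fan.*

*Proof.* Suppose that $\Sigma$ is one. Choose a subspace $A\ni N_0$ as in (2), and a small rational cone $\tau$ spanning $A$ with $N_0\in\tau^\circ$. By 1.2.1 and 1.2.2, $(\tau,F)$ generates a nilpotent orbit. Take one cone $\sigma$ given by 3.1.1, and a rational point $N\in\sigma^\circ\cap\tau^\circ$.

By (2), $N$ lies in a second such subspace $A'\ne A$. Apply 3.1.1 to a small cone around $N$ in $A'$. We obtain an effective $\sigma'\in\Sigma$ with $N\in\sigma'\subset A'$. Let $\sigma''$ be the face of $\sigma'$ whose interior contains $N$. By 1.2.3 (i), $(\sigma'',F)$ generates a nilpotent orbit. Hence $\sigma''=\sigma$, and so $A\subset A'$. This is a contradiction. ∎

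### §3.2. The types $(4,2)$ and $(3,3)$

**3.2.1.** Let $V$ be a vector space of dimension $2$. Put
$$H'=\langle f\rangle\oplus V\oplus V^*\oplus\langle e\rangle,$$
with summands in degrees $3,1,-1,-3$. Give $H'$ the alternating form which pairs opposite degrees by $\langle f,e\rangle=1$ and $\langle v,\lambda\rangle=-\lambda(v)$. Its infinitesimal isometries of degree $-2$ are the maps
$$X(y,B):\quad f\mapsto y,\quad v\mapsto B(v,\cdot),\quad \lambda\mapsto\lambda(y)e,$$
where $y\in V$ and $B$ is a symmetric form on $V$. Two of them, $X(y,B)$ and $X(y',B')$, commute if and only if $B(y',\cdot)=B'(y,\cdot)$.

If $y\ne0$, the maps of this form which commute with $X(y,B)$ make up a space of dimension $3$. Indeed, $y'$ is arbitrary, and $B'$ is then determined up to a multiple of a form $B''\ne0$ with kernel $\langle y\rangle$. This space is not commutative, since $X(0,B'')$ does not commute with $X(y',B')$ when $y'\notin\langle y\rangle$.

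**Lemma 3.2.2.** *In odd weight, an effective cone of type $(4,2)$ has dimension at most $2$.*

*Proof.* The sum of the $\operatorname{gr}_k$ with $k$ odd is a space as in 3.2.1, and $\operatorname{gr}_{\pm2}=0$. An interior point induces some $X(y,B)$ with $y\neq0$. By 1.2.2, the span of the cone embeds as a commutative subspace in the non-commutative space of dimension $3$ above. ∎

**Lemma 3.2.3.** *Let $N$ have type $(3,3)$ and polarize $F$. Let $\mathcal P$ be the space of real infinitesimal isometries of $\operatorname{gr}^{W(N)}$ of bidegree $(-1,-1)$. Then $\mathcal P$ has a non-degenerate alternating form for which two elements are orthogonal if and only if they commute. Moreover $\dim\mathcal P\le2h_j$ for some inner position $j$.*

*Consequently, the dimension of an effective cone of type $(3,3)$ is at most the largest inner Hodge number.*

*Proof.* Only $\operatorname{gr}_2$, $\operatorname{gr}_0$ and $\operatorname{gr}_{-2}$ are non-zero, and $\dim\operatorname{gr}_2=2$. An element of $\mathcal P$ amounts to a real map $\operatorname{gr}_2\to\operatorname{gr}_0$ of bidegree $(-1,-1)$. For $x,x'\in\operatorname{gr}_2$ we have
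$$\langle x,[X,X']x'\rangle=\langle X'x,Xx'\rangle-\langle Xx,X'x'\rangle.$$

Suppose that $\operatorname{gr}_2$ has Hodge types $(p,q)$ and $(q,p)$ with $p\ne q$. Evaluation at a vector of type $(p,q)$ identifies $\mathcal P$ with the complex vector space $\operatorname{gr}_0^{p-1,q-1}$. The required form is the imaginary part of the non-degenerate Hermitian form $i^{p-q}\langle u,\bar u'\rangle$.

Otherwise $\operatorname{gr}_2$ has type $(p,p)$, and $w$ is even. Evaluation at a real basis identifies $\mathcal P$ with the space of pairs $(u_1,u_2)$ of real vectors in $\operatorname{gr}_0^{p-1,p-1}$. The required form is $\langle u_1,u_2'\rangle-\langle u_2,u_1'\rangle$.

In both cases $\dim\mathcal P\le2\dim\operatorname{gr}_F^{p-1}$. This Hodge number is inner, since $\operatorname{gr}_F^p$ and $\operatorname{gr}_F^{p-2}$ are non-zero. The last assertion follows from 1.2.2, because an isotropic subspace has dimension at most $\frac12\dim\mathcal P$. ∎

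### §3.3. The Hodge vectors $(a,1,\dots,1,a)$

Assume in this subsection that $n\ge3$ and that all inner Hodge numbers equal $1$.

**3.3.1.** Let $N$ polarize $F$. The complexification of $\operatorname{gr}^{W(N)}$ is a direct sum of *strings* $s=\langle x,Nx,\dots,N^kx\rangle$, where $x\in\operatorname{gr}_k$ is primitive and has a single Hodge type. A string occupies an interval $[\alpha,\beta]$ of positions. Its vector at the position $j$ lies in $\operatorname{gr}_{\alpha+\beta-2j}$. Exactly $h_j$ strings occupy the position $j$.

Call a string *long* if $k\ge1$. Distinct long strings occupy disjoint intervals, for otherwise they would share an inner position. Complex conjugation therefore permutes the long strings, and it acts on positions by $j\mapsto n+1-j$. At most one long string is self-conjugate, and each of the others lies on one side of the center.

We call the sets $S=\{s,\bar s\}$, for $s$ long, the *classes*. Let $N_S$ be the map which equals $N$ on $s+\bar s$ and is zero on the other strings.

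**Lemma 3.3.2.** *If $X\in P(W(N),F)$ commutes with $N$, then $\operatorname{gr}X$ is a real linear combination of the $N_S$.*

*Proof.* The map $\operatorname{gr}X$ increases the position by $1$ and lowers the degree by $2$. So it can have a non-zero component from one string to another only if their intervals have the same midpoint. If two such intervals differ, the smaller consists of inner positions occupied twice, which is impossible. If two distinct strings have the same interval, this interval is a single end position, and there is no component increasing the position.

Thus $\operatorname{gr}X$ preserves each string. Since it commutes with $N$, it equals $c_sN$ on a long string $s$. It vanishes on the other strings. Reality gives $c_{\bar s}=\overline{c_s}$. Finally,
$$\langle Xx,N^{k-1}\bar x\rangle=-\langle x,XN^{k-1}\bar x\rangle\quad\text{and}\quad\langle x,N^k\bar x\rangle\ne0$$
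give $c_s=\overline{c_s}$. ∎

## §4. Proofs of the main results

### §4.1. The geometric obstruction

We prove the last assertion of 2.1.1, and 2.1.2. In each case we write $H_{0,\mathbf Q}=H'\oplus H''$ and put a polarized mixed Hodge structure on $H'$. On $H''$ we put a pure polarized Hodge structure with the remaining Hodge numbers. Operators on $H'$ are extended by zero, and we apply 3.1.2.

In odd weight, $H'$ may be constructed abstractly, since rational symplectic spaces of equal dimension are isometric. Let $\mu\ge2$ be the largest inner Hodge number.

**4.1.1.** *Odd weight with $h_m\ge2$.* Take $H'$ as in 3.2.1, over $\mathbf Q$. Give the part of degree $k$ the Hodge type $(\frac{w+k}2,\frac{w+k}2)$. This uses the Hodge numbers $1,2,2,1$ at the four central positions.

The element $X(y,B)$ polarizes this filtration when $B$ has signature $(1,1)$ and $B(y,y)>0$. Let $N_0$ be such a rational element, let $P$ be the space of all $X(y,B)$, and let $d=2$. Condition 3.1.2 (1) is 3.2.2. Condition (2) holds because each rational plane through $N$ in its three-dimensional commutant is commutative.

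**4.1.2.** *Odd weight with $h_m=1$.* Choose $j$ with $2\le j\le m-1$ and $h_j=\mu$. Let $T$ be a polarized rational Hodge structure of rank $2$ and weight $w$, with an action of $K=\mathbf Q(i)$, occupying the positions $j$ and $n+1-j$.

Let $V$ be a rational vector space with a symmetric form $B$ of signature $(1,\mu-1)$. Put $M=\mathbf Qf\oplus V\oplus\mathbf Qe$, with summands of types $(1,1)$, $(0,0)$, $(-1,-1)$. Give $M$ the symmetric form which pairs opposite weights, with $\langle f,e\rangle=1$ and restriction $-B$ to $V$. For $v\in V$ with $B(v,v)>0$, the map $N_v:f\mapsto v,\ u\mapsto B(u,v)e$ polarizes $M$.

Take $H'=T\otimes M$ and $N_0=1\otimes N_v$. This uses the Hodge numbers $1,\mu,1$ at the positions $j-1,j,j+1$ and at their mirror images. The space $\mathcal P$ of 3.2.3 is $\mathbf C\otimes V$. It has the rational structure $K\otimes V$, and its alternating form is rational up to a scalar.

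Take $P=\mathcal P$ and $d=\mu$. Condition (1) is 3.2.3. Condition (2) holds because a non-zero vector in a rational symplectic space of dimension $2\mu\ge4$ lies in infinitely many rational Lagrangian subspaces.

**4.1.3.** *Proof of Theorem 2.1.2.* Here $\mu=h^{k,k}$. The signature $(r_+,r_-)$ of $H_0$ satisfies $r_+\ge\mu$ and $r_-\ge4$. Choose rational totally isotropic planes $E,E^*$ in duality. In the orthogonal complement of $E\oplus E^*$, choose a rational subspace $V$ of signature $(\mu-2,2)$.

Put $H'=E\oplus V\oplus E^*$, with summands of types $(k+1,k+1)$, $(k,k)$, $(k-1,k-1)$. Its orthogonal complement has signature $(r_+-\mu,r_--4)$, as the remaining Hodge numbers require.

The space $\mathcal P$ is $\operatorname{Hom}(E,V)_{\mathbf R}$, of dimension $2\mu$. A rational map from $E$ onto a negative definite plane of $V$ gives a polarizing element $N_0$. We conclude as in 4.1.2. ∎

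### §4.2. The arithmetic obstruction

Let $w$ be odd, $m\ge5$, and all inner Hodge numbers equal to $1$. Suppose that $\Sigma$ is effectively complete and compatible with $\Gamma$. We derive a contradiction.

**4.2.1.** Let $K=\mathbf Q(i)$ and $\mathcal O=\mathbf Z[i]$. Write $H_{0,\mathbf Q}=E\oplus H''\oplus E^*$. Here $E=K^2$ and $E^*$ are totally isotropic subspaces in duality, and $H''$ is the orthogonal complement of their sum. A quadratic form $h$ on $E_{\mathbf R}$ defines an element $N_h\in\mathfrak g_{\mathbf R}$ which maps $E_{\mathbf R}$ to $E_{\mathbf R}^*$, kills the other summands, and satisfies $\langle x,N_hx\rangle=h(x)$. We identify $h$ with $N_h$, and we use only Hermitian forms
$$h=(a,b,c)=a|z_1|^2+2\operatorname{Re}(bz_1\bar z_2)+c|z_2|^2,\qquad\det h=ac-|b|^2.$$
Call $h$ *integral* if $a,c\in\mathbf Z$ and $b\in\mathcal O$. Call it *primitive* if it is a primitive vector of this lattice of rank $4$.

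Let $u_1,u_2$ be any complex linear coordinates on $E_{\mathbf R}$. We claim that all forms in the quadrant
$$\{x|u_1|^2-y|u_2|^2\mid x,y>0\}\tag{1}$$
polarize a common filtration. Give each coordinate line a real Hodge structure of weight $w+1$, and give $E^*$ the dual types. Arrange that the resulting long strings occupy $[1,2]$, $[4,5]$ and their mirror images. This is possible since $m\ge5$. The two values of $p-q$ differ by $6$, so the polarization demands opposite signs on the two lines. We assign the two intervals to the two lines accordingly, and put the remaining Hodge numbers on $H''$.

A polarizing element of type $(2,2,2,2)$ has exactly two classes. So by 3.3.2, effective cones of this type have dimension at most $2$. Hence 3.1.1 applies to every rational two-dimensional cone in the closure of a quadrant (1).

**4.2.2.** The decomposition in 4.2.1 gives a homomorphism $GL(E)\to G$ over $\mathbf Q$. It maps a subgroup $\Gamma_1$ of finite index in $GL_2(\mathcal O)$ into $\Gamma$. Write $GL_2(\mathcal O)=\bigcup_j\Gamma_1g_j$ with finitely many $g_j$.

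Let $\Delta$ be the closure of the quadrant (1) for the coordinates $z_1,z_2$. By 3.1.1 and 1.2.3 (ii), each $g_j\Delta$ contains only finitely many rays of $\Sigma$. The determinant is invariant under $GL_2(\mathcal O)$. Hence there is a number $R$ with the following property.

(2) If a primitive form $h$ generates a ray of $\Sigma$ and lies in $GL_2(\mathcal O)\Delta$, then $|\det h|\le R$.

**Lemma 4.2.3.** *Let $h=(a,b,c)$ be primitive, with $\det h<0$ and with $a$ or $c$ odd. Then $h\in GL_2(\mathcal O)\Delta$.*

*Proof.* For each prime $p$, the form $h$ takes a value prime to $p$. The norm maps the units of $\mathcal O\otimes\mathbf Z_p$ onto $\mathbf Z_p^\times$ if $p$ is odd, and onto $1+4\mathbf Z_2$ if $p=2$. Hence for one choice of $\varepsilon=\pm1$, the form $h$ represents $\varepsilon$ over every $\mathbf Z_p$.

A non-degenerate indefinite integral quadratic form in at least four variables represents every non-zero integer which it represents over all $\mathbf Z_p$ ([C78] Ch. 9, Theorem 1.5). So $h(x)=\varepsilon$ for some $x\in\mathcal O^2$. Then $\mathcal O^2=\mathcal Ox\oplus x^\perp$, and $x^\perp$ is free of rank one. Thus $h$ is equivalent to a diagonal form with entries of opposite signs. ∎

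**4.2.4.** Choose a prime $\ell>R$ with $\ell\equiv1\pmod4$, and an integer $r$ with $r^2\equiv-1\pmod\ell$. Choose integral forms $h',h''$ with the following residues.

| | mod $2$ | mod $3$ | mod $\ell$ |
|---|---|---|---|
| $h'$ | $(1,0,0)$ | $(0,1,0)$ | $(1,0,0)$ |
| $h''$ | $(0,0,1)$ | $(0,i,0)$ | $(0,r+i,0)$ |

Adding a multiple of $6\ell\cdot(1,0,1)$, we may assume that $h'$ is positive definite. The real plane $A$ spanned by $h',h''$ can then be diagonalized, so it contains a quadrant (1).

Apply 3.1.1 to a rational two-dimensional cone in this quadrant. We obtain an effective $\sigma\in\Sigma$ which spans $A$ and whose interior meets the quadrant. The rank is constant on $\sigma^\circ$, so $\sigma$ lies in the closed quadrant. Let $h$ be the primitive generator of an edge of $\sigma$. Then $\det h\le0$.

Write $h=xh'+yh''$. The forms $h',h''$ are independent modulo each of $2,3,\ell$. So at each of these primes, $x$ and $y$ are integral and one of them is a unit. The table now shows three things:

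- a diagonal entry of $h$ is odd;
- $\det h\equiv-(x^2+y^2)\not\equiv0\pmod3$;
- $\ell$ divides $\det h$.

Hence $\det h\le-\ell<-R$. This contradicts 4.2.3 and 4.2.2 (2). ∎

### §4.3. Construction of weak fans

For the Hodge vectors $(a,a)$ and $(1,b,1)$, the admissible decompositions of [AMRT] give complete fans (see [KNU13] 7.3.2). Their cones lie in the rational closures of the cones of polarizing elements, so they are effective. For $(a,1,a)$ there is at most one class in 3.3.1. All non-zero effective cones are then rays, and these rays together with $\{0\}$ form the required fan.

To finish the proofs of 2.1.1 and 2.1.3, assume that $w$ is odd, $2\le m\le4$, and all inner Hodge numbers equal $1$.

**4.3.1.** *Chambers.* A self-conjugate long string occupies at least one of the positions $1,\dots,m$. Any other class occupies at least two of them. So there are at most two classes, and effective cones have dimension at most $2$.

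Let $\tau$ be effective of dimension $2$, and let $(\tau,F)$ generate a nilpotent orbit. Fix $N\in\tau^\circ$. By 3.3.2, $\tau_{\mathbf R}$ has a basis $N_1,N_2$ inducing the two maps $N_S$. We call
$$C=\mathbf R_{>0}N_1+\mathbf R_{>0}N_2$$
a *chamber*. It is the connected component of $\{X\in\tau_{\mathbf R}\mid W(X)=W(N)\}$ containing $\tau^\circ$, and all its elements polarize $F$. Chambers have the following properties.

(1) If two chambers meet and polarize a common $F$, they are equal. Indeed, both span the commutant in $P(W,F)$ of a common point.

(2) An edge of a chamber meets no chamber. Indeed, $N_1$ and $N_2$ have at most two non-trivial Jordan blocks each, whereas a point of a chamber has at least three.

(3) The edges of $C$ are rational unless $m=4$ and $C$ has type $(2,2,2,2)$.

To prove (3), note that $\mathbf CN_1$ and $\mathbf CN_2$ are the only lines in $\tau_{\mathbf C}$ whose Jordan type is not the generic one. So $\operatorname{Aut}(\mathbf C)$ permutes them. It can exchange them only if they have the same type. In that case neither class is self-conjugate. This forces $m=4$, with long strings $[1,2]$, $[3,4]$ and their mirror images.

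**4.3.2.** Call a chamber of type $(2,2,2,2)$ *exceptional*. For $N$ in such a chamber, the quadratic form $\langle x,Nx\rangle$ on the four-dimensional space $\operatorname{gr}_1=H_{0,\mathbf R}/\operatorname{Ker}N$ is definite, because the two values of $p-q$ now differ by $4$. This is the difference from §4.2.

We use the following fact from reduction theory ([AMRT] Ch. II, §4). If $\rho,\rho'$ are rational polyhedral cones of positive semidefinite forms on $\mathbf R^4$, then only finitely many $g\in GL_4(\mathbf Z)$ are such that $g\rho\cap\rho'$ contains a definite form. Since $\gamma\operatorname{Ker}N=\operatorname{Ker}(\operatorname{Ad}(\gamma)N)$, we obtain:

(4) Let $\rho,\rho'$ be rational cones in the closures of exceptional chambers. Only finitely many $G_{\mathbf Z}$-translates of $\rho$ share a point of type $(2,2,2,2)$ with $\rho'$.

Suppose that $C$ has irrational edges. Take independent rational $N,N'\in C$, regarded as forms on $\operatorname{gr}_1$. The self-adjoint operator $N^{-1}N'$ generates a real quadratic field. A unit $\eta$ of infinite order in this field multiplies $N_1$ and $N_2$ by $\eta^2$ and $\eta^{-2}$, in some order. As in 4.2.2, a power of $\eta$ is induced by some $\gamma\in G_{\mathbf Z}$. Hence $C\cup\{0\}$ is the union of the translates of one rational two-dimensional cone by the powers of $\gamma$.

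**4.3.3.** *Choice of rays.* Let $C_1,C_2,\dots$ represent the $G_{\mathbf Z}$-orbits of exceptional chambers. If $C_k$ has rational edges, let $\rho_k$ be its closure. Otherwise let $\rho_k$ be the cone just found.

For each $C_k$ with irrational edges, choose a rational ray $v_k\subset\rho_k$ which meets no translate of $C_1,\dots,C_{k-1}$. This is possible. By (4), only finitely many translates of $\rho_1,\dots,\rho_{k-1}$ meet $\rho_k\smallsetminus\{0\}$. Each meets it in at most a ray, since chambers with a two-dimensional intersection coincide.

Let $\mathcal V$ be the set of all translates of the $v_k$. A ray of $\mathcal V$ meeting $C_j$ is a translate of some $v_k$ with $k\le j$. By (4), every rational cone in the closure of $C_j$ therefore contains only finitely many rays of $\mathcal V$. If $C_j$ has irrational edges, the translates of $v_j$ approach both edges.

**4.3.4.** Let $\Sigma$ consist of the following cones:

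- the cone $\{0\}$ and all effective rays which meet no chamber;
- the rays of $\mathcal V$;
- for each chamber $C$, the closures of the connected components of $C\smallsetminus\bigcup_{v\in\mathcal V}v$.

By 4.3.1 (3) and 4.3.3, these cones are rational. They are sharp and effective, and $\Sigma$ is stable under $G_{\mathbf Z}$. It is closed under faces by 4.3.1 (2).

No ray of $\Sigma$ meets the interior of a two-dimensional cone of $\Sigma$. Two two-dimensional cones as in 1.1.3 (1) come from the same chamber by 4.3.1 (1), and so they are equal. Thus $\Sigma$ is a weak fan.

Every effective ray lies in a cone of $\Sigma$. Every effective two-dimensional cone lies in the closure of a chamber, and $\mathcal V$ cuts it into finitely many pieces, each contained in a cone of $\Sigma$. So $\Sigma$ is complete. This proves 2.1.1 and 2.1.3. ∎

### §4.4. Proof of Theorem 2.2.1

**4.4.1.** Write $H_0=U\oplus L$, where $L=U^{\oplus3}\oplus E_8(-1)$. Let $e,f$ be an isotropic basis of the first summand with $\langle e,f\rangle=1$. For $u\in L_{\mathbf R}$ put
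$$q(u)=-\tfrac12\langle u,u\rangle,\qquad N_u(x)=\langle x,e\rangle u-\langle x,u\rangle e.$$
Then $N_u^2x=2q(u)\langle x,e\rangle e$. We identify $u$ with $N_u$.

Let $V\subset L_{\mathbf R}$ be a rational subspace on which $q$ has signature $(1,3)$. Give $f$, $V$, $e$ the types $(2,2)$, $(1,1)$, $(0,0)$. Give the orthogonal complement of $V$ in $L_{\mathbf R}$ a polarized Hodge structure of types $(2,0)$ and $(0,2)$. The resulting $F_V\in\check D$ is polarized by every $u\in V$ with $q(u)>0$.

**Lemma 4.4.2.** *If $\tau$ is effective and $\tau_{\mathbf R}\supset V$, then $\tau_{\mathbf R}=V$ and $q\ge0$ on $\tau$.*

*Proof.* Take the Deligne bigrading of a nilpotent orbit for $\tau$. For $u\in V$, the map $N_u^2$ has bidegree $(-2,-2)$. Hence $e\in I^{0,0}$, and there is $x\in I^{2,2}$ with $\langle x,e\rangle=1$.

The vectors $N_ux=u-\langle x,u\rangle e$, for $u\in V$, span a four-dimensional subspace of $I^{1,1}$. Since $h^{1,1}=4$, this subspace is $I^{1,1}$, and $I^{p,q}=0$ for $p+q$ odd. So an element $X\in\tau_{\mathbf C}$ is determined by its restriction to $I^{2,2}$.

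Let $x'\in I^{2,2}$ satisfy $\langle x',e\rangle=0$. Then $N_ux'\in\mathbf Ce\cap I^{1,1}=0$, and hence $N_uXx'=0$ for all $u\in V$. Since $q$ is non-degenerate on $V$, this gives $Xx'=0$. Thus $X$ is determined by $Xx\in I^{1,1}$, and $\dim\tau\le4$.

Finally, if $u\in\tau^\circ$ and $q(u)\ne0$, the polarization of $\operatorname{gr}_2$ gives $2q(u)=\langle f,N_u^2f\rangle>0$. Such $u$ are dense in $\tau$. ∎

**4.4.3.** Suppose that $\Sigma$ is a weak fan of the kind excluded by 2.2.1. We claim that each $V$ as in 4.4.1 is spanned by an effective cone $\sigma_V\in\Sigma$ on which $q\ge0$.

Choose $u\in V$ with $q(u)>0$, lying in no proper rational subspace of $V$. It lies in an effective cone, hence in some $\sigma\in\Sigma$, and $\sigma_{\mathbf R}\supset V$. Now let $X$ be a point of $\sigma$ lying in no proper rational subspace of $\sigma_{\mathbf R}$. It lies in an effective cone $\tau$, and $\tau_{\mathbf R}\supset\sigma_{\mathbf R}$. By 4.4.2, $\sigma_{\mathbf R}=V$ and $q(X)\ge0$.

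Such $X$ are dense in $\sigma$. So $q\ge0$ on $\sigma$ and $q>0$ on $\sigma^\circ$. Hence $(\sigma,F_V)$ generates a nilpotent orbit, which proves the claim.

**4.4.4.** The lattice $U^{\oplus3}$ has a primitive sublattice on which $q=xy-z^2-t^2$. Let $V_1$ be its real span. We claim that $\sigma_{V_1}^\circ$ contains a primitive vector of $L$ with $q=n$, for every sufficiently large integer $n$.

We may assume $x>0$ on $\sigma_{V_1}^\circ$. Fix a point $(x_0,y_0,z_0,t_0)$ of this open cone with $q=1$. Choose $0<\varepsilon<x_0$ such that the open cone contains every point with $q=1$ whose coordinates $x,z,t$ are within $\varepsilon$ of $x_0,z_0,t_0$.

For large $n$, there are at least three primes $p$ with $|p/\sqrt n-x_0|<\varepsilon$, and at most two of them divide $n$. Choose one with $p\nmid n$. The congruence $z^2+t^2\equiv-n\pmod p$ has $p\pm1$ solutions. The sum over these solutions of a non-trivial additive character of $\mathbf F_p^2$ is, up to sign, a Kloosterman sum. Its absolute value is at most $2\sqrt p$ by [We48].

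Hence the points $(z/p,t/p)$ become equidistributed in $(\mathbf R/\mathbf Z)^2$ as $n\to\infty$. In particular, for large $n$ there is an integer solution with $|z/\sqrt n-z_0|<\varepsilon$ and $|t/\sqrt n-t_0|<\varepsilon$. The vector
$$\bigl(p,\ (n+z^2+t^2)/p,\ z,\ t\bigr)$$
lies in $\sigma_{V_1}^\circ$ and has $q=n$. It is primitive because $p\nmid n$.

**4.4.5.** Let $M$ be a large prime. Choose a vector in $E_8(-1)$ with $q=7M$. It is primitive, since $7M$ is square-free. In each of the three summands $U$ of $L$, choose a primitive vector with $q=-M$. These four vectors generate a primitive sublattice with form
$$M(7x^2-y^2-z^2-t^2).$$
This form is anisotropic, since $7$ is not a sum of three rational squares. Let $V_2$ be the real span of the sublattice.

Let $u\in L$ be the primitive generator of an edge of $\sigma_{V_2}$. Then $q(u)\ge0$, and therefore $q(u)\ge M$. By 4.4.4, $\sigma_{V_1}^\circ$ contains a primitive $u'$ with $q(u')=q(u)$.

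The lattice $L$ is even and unimodular and contains $U^{\oplus2}$. By Eichler's criterion ([E52] §10), $O(L)$ acts transitively on its primitive vectors of a given norm. So an element of $O(L)\subset G_{\mathbf Z}$ carries $u$ to $u'$. Then a ray of $\Sigma$ meets $\sigma_{V_1}^\circ$, contrary to 1.2.3 (ii). ∎

### §4.5. Proof of Theorem 2.2.2

The set $\Sigma_0$ is closed under faces and stable under $G_{\mathbf Z}$. Its non-zero effective cones are rays, so it is a weak fan. It remains to prove completeness.

Rational rays belong to $\Sigma_0$. Let $\tau$ be effective of dimension $k\ge2$, with weight filtration $W$ and limit filtration $F$. Put $A=\tau_{\mathbf R}$. Let $C$ be the connected component of $\Omega=\{N\in A\mid W(N)=W\}$ containing $\tau^\circ$.

The convexity in the next lemma is also proved, for Hodge–Lefschetz modules, in [LZ26] 3.11.

**Lemma 4.5.1.** *The cone $C$ is convex, and $\overline C$ contains no line.*

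*Proof.* By [CKS86] 2.20, we may assume that $(W,F)$ is split over $\mathbf R$. Then $\exp(iN)F\in D$ for all $N\in C$ ([CKS86] 3.12). Let $B\supset C$ be the corresponding component of $\{N\in A\mid\exp(iN)F\in D\}$. The real grading shows that $B$ is stable under positive scalars.

The domain $D$ has an exhaustion function which is plurisubharmonic along horizontal holomorphic maps ([GS69] §8). Pull it back by $z\mapsto\exp(z)F$ and add $|z|^2$. This gives a plurisubharmonic exhaustion of the tube $A+iB$. So the tube is pseudoconvex, and $B$ is convex by Bochner's tube theorem.

Every finitely generated subcone of $B\cup\{0\}$ now generates a nilpotent orbit with $F$. By 1.2.1, $W(N)$ is constant on $B$, and so $B=C$.

If $\pm X\in\overline C$ and $N\in C$, the cone generated by $N,X,-X$ generates a nilpotent orbit with $F$. The monodromy filtration is then constant on its face $\mathbf RX$, which forces $X=0$. ∎

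**Lemma 4.5.2.** *Every non-zero $x\in A$ lies in the interior of a cone of $\Sigma_0$ spanning $A$.*

*Proof.* We first find independent $v_1,\dots,v_{k-1}\in A$ with the following properties.

(1) $\sum v_i\in C$, and no $v_i$ lies in $-\overline C$.

(2) If $i\ne j$, then $v_i+v_j\in C$ and $v_i\notin\overline C$.

For $k=2$, take $v_1\in C$. For $k\ge3$, we choose independent $p_1,\dots,p_{k-1}\in\partial C$ such that $C$ has a unique supporting hyperplane $H_i$ at $p_i$, and $p_j\notin H_i$ for $i<j$.

Suppose that $p_1,\dots,p_j$ are chosen, with $j\le k-2$. The boundary of $C$ is not contained in $H_1\cup\dots\cup H_j$. Otherwise $\overline C$ would be an intersection of $j$ half-spaces, and would contain a line. Since $\partial C$ has dimension $k-1$, a non-empty open subset of it avoids both these hyperplanes and the span of $p_1,\dots,p_j$. Points with a unique supporting hyperplane are dense in $\partial C$. So we can choose $p_{j+1}$.

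No supporting hyperplane contains two of the $p_i$. Hence $p_i+p_j\in C$ for $i\neq j$. For small $\varepsilon>0$, the vectors $v_i=p_i-\varepsilon\sum_jp_j$ satisfy (1) and (2).

These conditions are open. So we may assume that the $v_i$ are rational and that their span does not contain $x$. For large $M$, the vector $v_0=x-M\sum_{i\ge1}v_i$ lies in $-C$. The vectors $v_0,\dots,v_{k-1}$ generate a simplicial cone $\sigma$ with $x\in\sigma^\circ$. After a small perturbation, $v_0$ is rational too.

The interior of each two-dimensional face of $\sigma$ meets one of the open sets $\pm C$, and also meets the complement of its closure. So it meets both $\Omega$ and $A\smallsetminus\Omega$. By 1.2.1, this face is not effective. Since faces of effective cones are effective, $\sigma\in\Sigma_0$. ∎

By compactness, the interiors of finitely many such cones cover $\tau\smallsetminus\{0\}$. Cut $\tau$ by all their facet hyperplanes. Each resulting piece lies in one of these cones. This proves 2.2.2. ∎

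## §5. Examples and complements

### §5.1. A family of intermediate Jacobians

The geometric obstruction also occurs in the relative theory of [KNU13] §3. Consider the second intermediate Jacobian of a product of three independently degenerating elliptic curves ([KNU13] 7.1.5). It is shown in [KNU13] 7.3.8 that this example has no relatively complete fan.

**Proposition 5.1.1.** *This example has no relatively complete weak fan consisting of effective cones.*

*Proof.* We use the notation of [KNU13] 7.2.2. The lattice is $H'\oplus\mathbf Ze$, where $H'=L^{\otimes3}\oplus L^{\oplus6}$. The base cone consists of the maps $N'_y=\sum y_jN'_j$ with $y\in\mathbf R_{\ge0}^3$.

In the standard splitting of the limit structure on $H'$, the part of weight $-2$ is $\mathbf R^3\oplus\mathbf R^6$ and the part of weight $-4$ is $\mathbf R$. On the former, $N'_y(c,b)=y\cdot c$. Let $F$ be the split Hodge–Tate filtration in which $e$ has type $(0,0)$.

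Let $N(y,c,b)$ extend $N'_y$ by $e\mapsto(c,b)$. Two such maps commute if and only if $y\cdot c'=y'\cdot c$. So each rational symmetric $3\times3$ matrix $S$ gives a commutative space $A_S=\{c=Sy\}$ of dimension $9$.

Call a cone *positive* if it has an interior point with $y\in\mathbf R_{>0}^3$. A small rational cone in $A_S$ around such a point generates a nilpotent orbit with $F$. Indeed, the split weight filtration is the relative monodromy filtration of each of its non-zero elements, which gives admissibility. Transversality is clear, and the positivity condition concerns only $H'$. For the same reasons, every positive effective cone contained in $A_S$ generates a nilpotent orbit with $F$.

For any positive effective cone, the span consists of morphisms of type $(-1,-1)$ of a limit mixed Hodge structure. Such a morphism is determined by its graded map. This in turn is determined by $y$ and by the image $(c,b)$ of a fixed lift of $e$ of weight $0$. The commutation relation above then bounds the dimension by $3+6=9$.

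The proofs of 3.1.1 and 3.1.2 now apply, with "positive" in place of "of the same type". We start from $A=A_0$. A rational point $N(y,0,b)$ also lies in $A_S$ for any rational symmetric $S\ne0$ with $Sy=0$. This gives the contradiction. ∎

### §5.2. Remarks

**5.2.1.** *Weak fans are needed for $m=3,4$.* In these cases of §4.3, no fan is effectively complete.

Take a rational totally isotropic subspace $E=T\oplus T'$, with $\dim T=2$ and $\dim T'=1$. Give $T$ the string $[1,2]$ and its conjugate, and give $T'$ the string $[m,m+1]$. As in 4.2.1, definite rational forms of the appropriate signs on $T$ and $T'$ generate a chamber $C$.

An effectively complete fan would contain a cone $\sigma$ with the same span as $C$, and with a rational point $N\in\sigma^\circ\cap C$. A rational isometry of $(E,N)$ which moves $T'$ carries $C$ to a chamber through $N$ in a different plane. By 3.1.1, the fan has a cone $\sigma'\ni N$ in that plane. Then $\sigma\cap\sigma'$ is not a face of $\sigma$.

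**5.2.2.** *Compactness.* The theorem in [KNU13] 7.3.2 relates completeness to compactness of $\Gamma\backslash D_\Sigma$ in the classical situation. With the definition in 7.3.1, completeness alone does not imply compactness.

For the Siegel space of degree $2$, take $\Sigma=\Sigma_0$ and $\Gamma$ neat of finite index. There are infinitely many $\Gamma$-orbits of effective rays $\rho$, since primitive positive binary forms have unbounded determinant. The images of the $D_\rho$ form an open cover of $\Gamma\backslash D_{\Sigma_0}$ with no finite subcover.

**5.2.3.** *What remains open.* We have not solved (B) for Hodge vectors with gaps, nor in the cases of even weight outside 2.1.2 and 2.1.3. In the mixed case, we have not decided the conjectures in [KNU13] 7.3.2 and 7.3.5 when cones without nilpotent orbits are allowed.
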